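\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\w}{\wedge}
\newcommand{\ep}{\epsilon}
\newcommand{\Lp}{{\textstyle\bigwedge^+}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{A Classification of Compatible Complex Structures\\ on Twistor Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Every fibre-preserving map $f$ of the twistor space $Z$ of a
Riemannian $4$-manifold $M$ defines an almost complex structure $\J_f$ on $Z$.
We characterize the integrability of $\J_f$ for arbitrary $f$ and arbitrary
$M$. When $M$ is compact, we show that integrability forces $f$ to commute with
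parallel transport, and we list all the integrable structures. Examples show
how this rigidity breaks down on open manifolds.}

\section*{Introduction}

Throughout, $(M,g)$ is a connected oriented Riemannian $4$-manifold and
$\pi:Z\to M$ is its twistor space, the sphere bundle of $\Lp$. The Levi-Civita
connection splits $TZ$ as $H\oplus V$ and gives $Z$ a metric $\tilde g$. A
\emph{morphism} is a smooth map $f:Z\to Z$ with $\pi\circ f=\pi$, and its
\emph{degree} $d$ is the degree of its restriction to a fibre. The almost
complex structure $\J_f$ is that of $\C P^1$ on $V_z$, and is $f(z)$ on
$H_z\simeq T_{\pi(z)}M$. Following Deschamps \cite{De}, we call the structures
$\J_f$ \emph{compatible}. We write $A=W^++\frac{s}{12}Id$ for the block of the
curvature operator that maps $\Lp$ to itself. Thus $A=0$ means that $g$ is
anti-selfdual and scalar-flat.

The structure $\J_{Id}$ is integrable exactly when $W^+=0$ \cite{AHS}. The main
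theorem of \cite{De} deals with three further kinds of morphism: the antipodal
map, the maps that are constant on each fibre, and the homotheties $\lambda Id$
of constant ratio over a K\"ahler surface. It also shows that an anti-selfdual
metric is scalar-flat exactly when it has, locally, an integrable
$\J_f\ne\J_{Id}$. Examples of higher degree are given in \cite[Section~G]{De},
after an idea of LeBrun \cite{Le}. Ali, Davidov and Mushkarov \cite{ADM}
computed the Nijenhuis tensor of $\J_f$ in invariant form and found the
Gray--Hervella classes for constant maps and homotheties. Fino, Grantcharov and
Pipitone Federico \cite{FGP} treated $U(1)$-equivariant maps over scalar-flat
K\"ahler surfaces, with any surface of revolution as fibre.

Here we make no assumption on the form of $f$ or on the metric. Give
$Z\times_MZ$ the almost complex structure which, at $(z_1,z_2)$, is $z_1$ on
the horizontal space and is that of $\C P^1\times\C P^1$ on the vertical space.
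It is integrable when $A=0$ (see \cite{Da}, or section~A).

\begin{theorem}\label{main}
Let $f$ be any morphism, of degree $d$. Then $\J_f$ is integrable if and only
if one of the following holds.
\begin{enumerate}
\item[\rm A)] $f=J\circ\pi$, where $J$ is an integrable complex structure on
$M$ whose orthogonal plane $J^\perp\subset\Lp$ lies in $\ker A$.
\item[\rm B)] $f=Id$ and $W^+=0$.
\item[\rm C)] $d\ge1$, $A=0$, and the graph $\{(f(z),z):z\in Z\}$ is a complex
hypersurface of the complex $4$-fold $Z\times_MZ$.
\end{enumerate}
In case {\rm C}, the map $f:(Z,\J_f)\to(Z,\J_{Id})$ is a holomorphic branched
covering with $d$ sheets. In particular it is a biholomorphism if $d=1$.
\end{theorem}

Cases A and B are those of \cite{De} and \cite{AHS}. Over a compact base we can
find all the hypersurfaces of case~C. The proof applies more generally when $M$
is \emph{parabolic}. This means that there are compactly supported Lipschitz
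functions $\chi_k$, eventually equal to $1$ on each compact set, with
$\int|d\chi_k|^2\to0$. A complete manifold is parabolic as soon as
$\int^\infty r\,dr/\vol B_r=\infty$ \cite{Gr}, for instance if
$\vol B_r=O(r^2\log r)$.

Call $f$ \emph{parallel} if it commutes with parallel transport. Such a
morphism is determined by its restriction $\varphi$ to one fibre
$\C\cup\{\infty\}$. Let $G\subset SO(3)$ be the closure of the holonomy group
of $\Lp$. If $G$ has dimension one, we place its axis at $0$ and $\infty$.

\begin{theorem}\label{compact}
Suppose that $M$ is compact, or more generally parabolic. If $\J_f$ is
integrable, then $f$ is parallel. The complete list of integrable compatible
structures is as follows.
\begin{enumerate}
\item[\rm A)] Let $A\not\equiv0$. If $W^+=0$, there is only $\J_{Id}$. If $g$
is K\"ahler for a positively oriented $J$, there are only the two structures
given by $f=\pm J\circ\pi$. Otherwise there is none.
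\item[\rm B)] Let $A=0$. The structures correspond bijectively to the
holomorphic maps $\varphi:\C P^1\to\C P^1$ that commute with $G$. These are:
\begin{enumerate}
\item[\rm i)] $\varphi(z)=z$, if $G=SO(3)$;
\item[\rm ii)] $\varphi(z)=\pm z$, if $G=O(2)$;
\item[\rm iii)] $\varphi=0$, $\varphi=\infty$ and $\varphi(z)=\lambda z$ with
$\lambda\in\C^\star$, if $G=SO(2)$;
\item[\rm iv)] if $G$ is finite, $\varphi(z)=z$ and
\[
\varphi(z)=z+\Big(\frac{j''(z)}{2j'(z)}+\rho(j(z))\,j'(z)\Big)^{-1},
\]
where $j:\C P^1\to\C P^1/G\simeq\C P^1$ is the quotient map and $\rho$ is an
arbitrary rational function (with the convention $0^{-1}=\infty$).
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, a compact $M$ has a compatible complex structure of degree at
least $2$ if and only if it is finitely covered by a flat torus or by a
hyperk\"ahler $K3$ surface with its complex orientation. On a compact
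scalar-flat K\"ahler surface which is not Ricci-flat, the structures found in
\cite{De} are the only ones.

Section~A contains the integrability criterion. Theorems~\ref{main} and
\ref{compact} are proved in sections~B and~C. In section~D we find all
integrable homotheties over any almost Hermitian surface, the ratio being
allowed to vary. The examples of section~E show that Theorem~\ref{compact}
fails for volume growth $r^2(\log r)^{1+\varepsilon}$, and that it fails
locally in every degree $d\geq0$. Section~F extends the classification to
quaternionic K\"ahler manifolds.

\subsection*{Notation}

Locally $T_\C M=S\otimes S'$, where $S$ and $S'$ are the half-spin bundles
\cite{AHS}. They carry parallel Hermitian products $(\cdot,\cdot)$, parallel
skew forms $\ep$ and $\ep'$, and parallel antilinear maps $p\mapsto p^\dagger$
of square $-1$, with $\ep(p,p^\dagger)=|p|^2$ and $p^\dagger\perp p$. We have
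$g=\ep\otimes\ep'$, and the real vectors are those of the form
$p\otimes e+p^\dagger\otimes e^\dagger$. The twistor space is $\mathbb P(S)$:
the point $[p]$ is the complex structure whose $(0,1)$-space is $p\otimes S'$.

For $X=p\otimes e$ and $Y=p\otimes e'$ we have $X\w Y=\ep'(e,e')\,p^2$, where
$p^2\in \mathrm{Sym}^2S=\Lp\otimes\C$. The real and imaginary parts of $p^2$
span the plane $[p]^\perp$. The curvature $R(X,Y)$ acts on $S$ through its
component in $\Lp\otimes\C=\mathfrak{sl}(S)$, which is a multiple of $A(p^2)$.
Thus there are universal constants $c_1,c_2\neq0$ with
\begin{equation}\label{curv}
\ep\big(q,R(X,Y)q\big)=c_1\,\ep'(e,e')\langle Ap^2,q^2\rangle,\qquad
\langle p^2,q^2\rangle=c_2\,\ep(p,q)^2 ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of the
metric.

A local frame $(s_0,s_1)$ of $S$ with $\ep(s_0,s_1)=1$ gives the fibre
coordinate $z\mapsto[s_0+zs_1]$ and complex $1$-forms $\mu,\beta_0,\beta_1$ on
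$M$ defined by
\[
\nabla s_0=\mu s_0+\beta_0s_1,\qquad \nabla s_1=-\beta_1s_0-\mu s_1 .
\]
Given a frame $(e_a)$ of $S'$, we put $X_a=s_0\otimes e_a$ and
$Y_a=s_1\otimes e_a$. We write the identity of $T_\C M$ as
$\sum\Theta^a\otimes e_a$, where the $\Theta^a$ are $S$-valued $1$-forms. The
horizontal lift of $X$ is $\hat X$.

\subsection*{A) General results}

We say that a morphism $f$ is \emph{pseudo-holomorphic} if
$df\circ\J_f=\J_{Id}\circ df$. Such a morphism is holomorphic on each fibre.
The following criterion recasts the formulas for the Nijenhuis tensor in
\cite{De,ADM}.

\begin{prop}\label{crit}
The structure $\J_f$ is integrable if and only if $f$ is pseudo-holomorphic and
\begin{equation}\label{alg}
\langle Ap^2,q^2\rangle=0\quad\text{whenever }[p]=f([q]).
\end{equation}
Moreover, $f$ is pseudo-holomorphic if and only if its graph is an almost
complex submanifold of $Z\times_MZ$.
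\end{prop}

\begin{proof}
Near a point of $Z\times_MZ$, choose nowhere vanishing sections $p$ and $q$ of
the pull-back of $S$ that span the two tautological lines. The $(1,0)$-forms
are spanned by
\[
\omega^a=\ep(p,\Theta^a),\qquad \eta_p=\ep(p,\nabla p),\qquad
\eta_q=\ep(q,\nabla q).
\]
Choose $\tilde p$ with $\ep(p,\tilde p)=1$, so that
$\nabla p\equiv\eta_p\tilde p$ modulo $p$, and put
$\tilde\omega^a=\ep(\tilde p,\Theta^a)$. The connection has no torsion, so
\begin{equation}\label{str}
d\omega^a\equiv\eta_p\w\tilde\omega^a\pmod{\omega^1,\omega^2}.
\end{equation}
We also have $d\eta_p\equiv\ep(p,Rp)$ modulo $\eta_p$, and
$d\eta_q\equiv\ep(q,Rq)$ modulo $\eta_q$. By \eqref{curv}, this shows that
$Z\times_MZ$ is a complex manifold when $A=0$.

Now pull these forms back to $Z$ by $z\mapsto(f(z),z)$. The forms $\omega^a$
and $\eta_q$ become a basis of the $(1,0)$-forms of $\J_f$. The forms
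$\omega^a$ and $\eta_p$ span the pull-back under $f$ of the $(1,0)$-forms of
$\J_{Id}$. So $f$ is pseudo-holomorphic exactly when $\eta_p$ is a combination
of the $\omega^a$ and $\eta_q$. This is also the condition for the graph to be
an almost complex submanifold.

Finally, $\J_f$ is integrable exactly when the $d\omega^a$ and $d\eta_q$ vanish
on its $(0,1)$-space $T^{0,1}$. The forms $\tilde\omega^1,\tilde\omega^2$ are
independent on $T^{0,1}$. By \eqref{str}, the $d\omega^a$ vanish there if and
only if $\eta_p$ does. By \eqref{curv}, $d\eta_q$ vanishes there if and only if
\eqref{alg} holds.
\end{proof}

For later use, note that $p=s_0+ws_1$ gives
\begin{equation}\label{eta}
\eta_p=dw+\beta_0-2w\mu+w^2\beta_1 .
\end{equation}
The next lemma is analogous to unique continuation for Hermitian structures on
a $4$-manifold (see \cite{Po97}).

\begin{lemma}\label{uc}
If $\J_f$ and $\J_{f'}$ are integrable and $f=f'$ on a nonempty open subset of
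$Z$, then $f=f'$.
\end{lemma}

\begin{proof}
Let $O$ be the interior of $\{f=f'\}$ and let $z_0\in\overline O$. On a small
$\J_f$-holomorphic coordinate ball around $z_0$, write $f=[s_0+ws_1]$ and
$f'=[s_0+w's_1]$. By Proposition~\ref{crit} and \eqref{eta}, both $w$ and $w'$
are holomorphic along the fibres and solve
\[
(\hat X_a+w\hat Y_a)w=Q_a(w),
\]
where the $Q_a$ are cubic polynomials with smooth coefficients. Subtracting, we
obtain $\bar\partial(w-w')=(w-w')\xi$ for the structure $\J_f$, with $\xi$ a
smooth $(0,1)$-form. On a holomorphic disc we can solve $\bar\partial v=\xi$,
and then $e^{-v}(w-w')$ is holomorphic. Every point of the ball is joined to a
point of $O$ by a linear disc, so $w=w'$ on the ball. Hence $O$ is closed, and
$O=Z$.
\end{proof}

\subsection*{B) The case of an arbitrary morphism}
\subsubsection*{Integrability theorem}

\begin{prop}\label{pos}
Let $f$ have degree $d\ge1$. Then $\J_f$ is integrable if and only if $W^+=0$
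and $f$ is pseudo-holomorphic. In that case $f=Id$ or $s\equiv0$.
\end{prop}

\begin{proof}
Suppose that $f$ is pseudo-holomorphic. On each fibre it is a nonconstant
rational map. So $f$ is a local diffeomorphism on a dense open set with dense
image, and there it carries $\J_f$ to $\J_{Id}$. By continuity of the Nijenhuis
tensors, one of these structures is integrable if and only if the other is. The
equivalence now follows from Proposition~\ref{crit} and \cite{AHS}.

If $\J_f$ is integrable, we therefore have $A=\frac s{12}Id$, and \eqref{alg}
becomes $s\,\ep(p,q)^2=0$. So $f=Id$ over the open set $\{s\ne0\}$. If this set
is nonempty, Lemma~\ref{uc} gives $f=Id$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\J_f$ is integrable. Then $f$ is holomorphic on the fibres, so
$d\ge0$. If $d\ge1$, Propositions~\ref{crit} and \ref{pos} show that B or C
holds, and they also give the converse in these two cases. The map $f$ is then
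holomorphic, proper and finite of degree $d$, hence a branched covering.

If $d=0$, then $f=J\circ\pi$ for a section $J=[p]$ of $Z$. For such a morphism,
formula \eqref{str}, read on $M$, shows that $f$ is pseudo-holomorphic exactly
when $J$ is integrable. The $q^2$ span $\Lp\otimes\C$, so \eqref{alg} says that
$Ap^2=0$, that is, $J^\perp\subset\ker A$. This is case~A.
\end{proof}

\subsubsection*{A characterization of anti-selfdual scalar-flat metrics}

Part~E of the main theorem of \cite{De} assumes that the metric is
anti-selfdual. Theorem~\ref{main} gives a version with no such hypothesis.

\begin{cor}\label{three}
If $A\not\equiv0$, then $Z$ carries at most two compatible complex structures.
Consequently $A=0$ if and only if every point of $M$ has a connected
neighbourhood over which there are at least three.
\end{cor}

\begin{proof}
Suppose that $A\not\equiv0$ and that there are three structures. Case~C is
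excluded. Cases A and B cannot both occur, since a multiple of the identity
with nonzero kernel vanishes. So all three belong to case~A, and two of them
come from sections $J,J'$ with $J'\not\equiv J$ and $J'\not\equiv-J$. The
section $-J$ also satisfies~A. By Lemma~\ref{uc}, we have $J'\ne\pm J$ on a
dense set. There $J^\perp+J'^\perp=\Lp$, so $A=0$, a contradiction.

If $A=0$, every germ of complex hypersurface of $(Z,\J_{Id})$ transverse to a
fibre is the image of a local section $J$. It is integrable by \eqref{str}, so
it satisfies~A. Any three such germs are defined over a common connected
neighbourhood.
\end{proof}

\subsection*{C) The case where $M$ is compact or parabolic}

We turn pseudo-holomorphicity into a twistor equation and apply the Bochner
method. This is the strategy of the vanishing theorems for line bundles on
twistor spaces in \cite{Hi,Ga,Po91}. In our situation the equation is coupled
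to a symmetric power of $S$ and to a connection which need not be unitary.

\subsubsection*{The twistor equation}

Let $f$ be holomorphic of degree $d\ge0$ on the fibres, and put
$E=\mathrm{Sym}^dS^*$. Over each point of $M$ we have $f([q])=[\Phi(q)]$, where
$\Phi\in S\otimes E$ is a homogeneous polynomial map with no zero outside the
origin. It is unique up to a scalar. The line $\C\Phi$ is cut out by the linear
conditions $\Phi(q_k)\in f([q_k])$ at any $2d+1$ distinct points $[q_k]$, so it
depends smoothly on the base point. We call a nowhere vanishing smooth local
section $\Phi$ of this line a \emph{lift} of $f$.

\begin{prop}\label{tw}
The morphism $f$ is pseudo-holomorphic if and only if its lifts satisfy
\begin{equation}\label{T}
\nabla_{p\otimes e}\Phi=\alpha(p\otimes e)\,\Phi+p\otimes\psi(e)
\qquad(p\in S,\ e\in S')
\end{equation}
for some complex $1$-form $\alpha$ and some section $\psi$ of
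$S'^*\otimes E$. The pair $(\alpha,\psi)$ is then unique and smooth.
\end{prop}

\begin{proof}
The form $\eta_p$ already vanishes on vertical $(0,1)$-vectors. Evaluate it on
the horizontal lift of $p\otimes e$ at $[q]$, where $p=\Phi(q)$. We find that
$f$ is pseudo-holomorphic exactly when, for each $e$, the polynomial
\[
P_e(p,q)=\ep\big(p,(\nabla_{p\otimes e}\Phi)(q)\big)
\]
vanishes on the zero set of $P(p,q)=\ep(p,\Phi(q))$. Equation \eqref{T} gives
$P_e=\alpha(p\otimes e)P$. So it is sufficient, and it determines $\alpha$, and
then $\psi$, as smooth sections.

Conversely, $P$ is linear in $p$ with coprime coefficients, so it is
irreducible and divides $P_e$. By degrees, the quotient is linear in $p$ and
independent of $q$. It is also linear in $e$, so it can be written
$\alpha(p\otimes e)$. The linear map
$p\mapsto\nabla_{p\otimes e}\Phi-\alpha(p\otimes e)\Phi$ now sends each $p$
into $p\otimes E$. An endomorphism of $S$ that preserves every line is scalar,
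so this map has the form $p\mapsto p\otimes\psi(e)$.
\end{proof}

\subsubsection*{Rigidity}

Suppose that \eqref{T} holds, and normalize the lift so that $|\Phi|=1$. Put
\[
D=\nabla-\alpha,\qquad \Psi=D\Phi,\qquad a=\re\alpha .
\]
Replacing $\Phi$ by $e^{it}\Phi$ changes $\alpha$ to $\alpha+i\,dt$ and $\Psi$
to $e^{it}\Psi$. So the real $1$-form $a$ and the function $|\Psi|$ are defined
on all of $M$. The morphism $f$ is parallel exactly when the line $\C\Phi$ is,
that is, when $\Psi=0$.

\begin{prop}\label{boch}
In cases {\rm A} and {\rm C} of Theorem~\ref{main},
\[
|a|\le\tfrac12|\Psi|\qquad\text{and}\qquad
\delta a=|\Psi|^2-2|a|^2\ge\tfrac12|\Psi|^2 .
\]
If $M$ is parabolic, then $f$ is parallel.
\end{prop}

For $d=0$, this amounts to the identity $\delta\theta=|\theta|^2$ for the Lee
form which is used in \cite[Proposition~4]{De}.

\begin{proof}
We first show that the trace of $D^2\Phi$ vanishes. Differentiating \eqref{T}
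gives
\[
D^2_{p\otimes e,\,p'\otimes e'}\Phi=p'\otimes(D_{p\otimes e}\psi)(e').
\]
For $X=p\otimes e$ and $Y=p\otimes e'$, the Ricci identity therefore reads
\begin{equation}\label{ric}
p\otimes\big[(D_{p\otimes e}\psi)(e')-(D_{p\otimes e'}\psi)(e)\big]
=R(X,Y)\Phi-d\alpha(X,Y)\Phi .
\end{equation}
Here $R(X,Y)$ acts as a multiple of $A(p^2)$. In case~C it is zero. In case~A,
the symmetric operator $A$ takes its values in $\R J$, and $J$ preserves the
line $\C\Phi\subset S$. In both cases the right side of \eqref{ric} is
$\kappa\Phi$ for a scalar $\kappa$. Applying $\ep(p,\cdot)$ gives
$\kappa\,\ep(p,\Phi)=0$. So the bracket in \eqref{ric} vanishes for generic
$p$, and hence for all $p$. Thus $D^2_{p\otimes e,\,p'\otimes e'}\Phi$ is
symmetric in $e$ and $e'$. Since $g=\ep\otimes\ep'$ is skew in these variables,
the trace is zero. In a real orthonormal frame, parallel at the point
considered, this says that
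\begin{equation}\label{harm}
\textstyle\sum_i\nabla_i\Psi_i=\sum_i\alpha_i\Psi_i .
\end{equation}

From $|\Phi|=1$ we get $a_i=-\re(\Psi_i,\Phi)$. Using \eqref{harm} and
$\nabla_i\Phi=\alpha_i\Phi+\Psi_i$, we obtain
\[
\delta a=\re\sum_i\big[(\nabla_i\Psi_i,\Phi)+(\Psi_i,\nabla_i\Phi)\big]
=\sum_i(\alpha_i+\bar\alpha_i)\re(\Psi_i,\Phi)+|\Psi|^2=|\Psi|^2-2|a|^2 .
\]

Next, $|\Psi|^2=2|\psi|^2$ by \eqref{T}. A real unit vector can be written
$X=(p\otimes e+p^\dagger\otimes e^\dagger)/\sqrt2$ with $|p|=|e|=1$. Hence
\[
a(X)^2\le|\Psi_X|^2=\tfrac12\big(|\psi(e)|^2+|\psi(e^\dagger)|^2\big)
\le\tfrac14|\Psi|^2 .
\]
This proves the two inequalities.

Finally, for a compactly supported Lipschitz function $\chi$,
\[
\frac12\int\chi^2|\Psi|^2\le\int\chi^2\,\delta a
=2\int\chi\langle d\chi,a\rangle\le\int|\chi|\,|d\chi|\,|\Psi| .
\]
By the Cauchy--Schwarz inequality, $\int\chi^2|\Psi|^2\le4\int|d\chi|^2$. On a
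parabolic manifold we take $\chi=\chi_k$ and conclude that $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
The identity is parallel. So by Theorem~\ref{main} and Proposition~\ref{boch},
$f$ is parallel whenever $\J_f$ is integrable.

Let $A\not\equiv0$. Then either $f=Id$ and $W^+=0$, or $f=J\circ\pi$ with $J$
K\"ahler. Conversely, a K\"ahler structure satisfies $J^\perp\subset\ker A$,
because its curvature has type $(1,1)$. The proof of Corollary~\ref{three}
shows that these two possibilities exclude each other and that $J$ is unique up
to sign. This proves part~A.

Let $A=0$. A parallel morphism which is holomorphic on the fibres satisfies
\eqref{T} with $\psi=0$, so $\J_f$ is integrable by Propositions~\ref{crit} and
\ref{tw}. Such morphisms correspond to the holomorphic maps $\varphi$ of one
fibre that commute with the holonomy group, or equivalently with $G$.

A closed subgroup of $SO(3)$ is finite or is conjugate to $SO(2)$, $O(2)$ or
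$SO(3)$. The relation $\varphi(e^{it}z)=e^{it}\varphi(z)$ gives the maps
in~iii). Among them, only $\pm z$ commute with $z\mapsto1/z$, and only $z$
commutes with $SO(3)$. This gives i) and~ii).

Let $G$ be finite. We use a variant of the description of equivariant maps by
invariant $1$-forms in \cite{DM}. The formula $\Gamma=1/(\varphi-z)$ is a
bijection from the holomorphic maps $\varphi\ne Id$ to the rational functions
$\Gamma$. Every M\"obius transformation $\gamma$ satisfies
\[
\frac{\gamma'(z)}{\gamma(w)-\gamma(z)}=\frac1{w-z}-\frac{\gamma''(z)}{2\gamma'(z)} .
\]
So $\varphi$ commutes with $\gamma$ exactly when
$(\Gamma\circ\gamma)\gamma'=\Gamma-\gamma''/(2\gamma')$. Differentiating
$j\circ\gamma=j$ twice shows that $j''/(2j')$ solves this equation for all
$\gamma\in G$. The other solutions differ from it by the coefficient of a
$G$-invariant meromorphic $1$-form, that is, by $\rho(j)j'$. This gives~iv).
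\end{proof}

\subsection*{D) Homotheties with variable ratio}

Let $J$ be any section of $Z$. We place $J$ at $z=\infty$ and $-J$ at $z=0$. A
smooth function $\lambda:M\to\C^\star$ then defines the morphism
$\lambda Id:z\mapsto\lambda z$. Part~D of the main theorem of \cite{De} is the
case where $J$ is K\"ahler and $\lambda$ is constant; constant ratios of
modulus one over other bases are discussed in \cite{ADM}. We define the Lee
form by $d\Omega=-2\theta\w\Omega$, where $\Omega$ is the fundamental form of
$(g,J)$.

\begin{theorem}\label{hom}
Let $(M,g,J)$ be almost Hermitian and let $\lambda:M\to\C^\star$ be smooth,
with $\lambda\not\equiv1$. Then $\J_{\lambda Id}$ is integrable if and only if
$J$ is integrable and
\[
g=(\re F)^2g_0,\qquad \lambda=\frac{c-\bar F}{c+F},
\]
where $g_0$ is an anti-selfdual Hermitian metric with Lee form $\theta_0$, the
complex function $F$ satisfies $\re F\ne0$ and $F\ne\pm c$ everywhere, and
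either
\begin{enumerate}
\item[\rm i)] $c=0$ and $\bar\partial F=F\,\theta_0^{0,1}$, or
\item[\rm ii)] $c=1$, $g_0$ is K\"ahler and $F$ is holomorphic.
\end{enumerate}
For constant $\lambda$, the structure is integrable if and only if $(g,J)$ is
scalar-flat K\"ahler.
\end{theorem}

\begin{proof}
Take frames with $s_1=s_0^\dagger$, $[s_1]=J$ and $\ep'(e_1,e_2)=1$. The $X_a$
have type $(1,0)$ for $J$ and the $Y_a$ have type $(0,1)$. Let $(x^a,y^a)$ be
the dual coframe. The form $\Omega$ is a constant multiple of
$x^1\w y^2-x^2\w y^1$. Since the connection has no torsion,
\[
d(x^1\w y^2-x^2\w y^1)=2\beta_1\w y^1\w y^2-2\beta_0\w x^1\w x^2 .
\]
Therefore
\begin{equation}\label{lee}
\beta_0(Y_a)=-\theta(X_a),\qquad \beta_1(X_a)=\theta(Y_a).
\end{equation}
By \eqref{str}, the conditions $\beta_1(Y_a)=0$ express the integrability of
$J$, and the conditions $\beta_0(X_a)=0$ express that of $-J$.

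Take $q=s_0+zs_1$ and $p=s_0+\lambda zs_1$ in \eqref{eta}. Then
\[
\eta_p-\lambda\eta_q=z\,d\lambda+(1-\lambda)(\beta_0-\lambda z^2\beta_1).
\]
The morphism is pseudo-holomorphic exactly when this form vanishes on
$X_a+\lambda zY_a$ for all $z$. We compare the coefficients of the powers of
$z$ and use \eqref{lee}. The conditions are
\[
(1-\lambda)\beta_0(X_a)=(1-\lambda)\beta_1(Y_a)=0,\qquad
d\lambda=(1-\lambda)(\lambda\theta^{1,0}+\theta^{0,1}).
\]
Along any path, the last condition is a linear differential equation for
$1-\lambda$, which consequently never vanishes. Put $h=1/(1-\lambda)$. By
Proposition~\ref{pos}, $\J_{\lambda Id}$ is integrable if and only if $W^+=0$,
$J$ is integrable, $\lambda$ omits the value $1$, and
\begin{equation}\label{h}
\bar\partial h=h\,\theta^{0,1},\qquad
\bar\partial(\bar h-1)=(\bar h-1)\,\theta^{0,1}.
\end{equation}
For constant $\lambda$, equations \eqref{h} say that $\theta=0$. A K\"ahler
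surface has $W^+=0$ exactly when $s=0$, so the last assertion follows.

Assume \eqref{h}, and put $k=h+\bar h-1$ and $F_1=1+h-\bar h$. Both functions
solve $\bar\partial v=v\,\theta^{0,1}$. Moreover $\re F_1=1$ and
$\lambda=(k-\bar F_1)/(k+F_1)$. Since $k$ is real, $dk=k\theta$, so $k$
vanishes everywhere or nowhere. In the first case, i) holds with $g_0=g$ and
$F=F_1$. In the second case, $g_0=k^2g$ has Lee form $\theta-d\log|k|=0$, and
ii) holds with $F=F_1/k$.

Conversely, assume i) or ii) and put $u=\re F$. Then
\[
\theta=\theta_0-d\log|u|,\qquad h=\frac{c+F}{2u},\qquad \bar h-1=\frac{c-F}{2u}.
\]
The functions $c\pm F$ solve $\bar\partial v=v\,\theta_0^{0,1}$, which gives
\eqref{h}. The condition $W^+=0$ is conformally invariant, so
$\J_{\lambda Id}$ is integrable.
\end{proof}

\subsection*{E) Examples}

\begin{prop}\label{ex}
There are morphisms $f$ which are not parallel and for which $\J_f$ is
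integrable, in each of the following situations:
\begin{enumerate}
\item[\rm i)] $d=0$, and $M$ is complete with
$\vol B_r=O(r^2(\log r)^{1+\varepsilon})$, for any given $\varepsilon>0$;
\item[\rm ii)] $d=1$, and $M$ is complete;
\item[\rm iii)] $d\ge2$ is arbitrary, and $M$ is scalar-flat K\"ahler with
nowhere vanishing Ricci tensor.
\end{enumerate}
\end{prop}

Thus the growth condition $\vol B_r=O(r^2\log r)$ cannot be relaxed by any
power of $\log r$. Part~iii) shows that the Ricci-flatness which
Theorem~\ref{compact} gives in degree at least $2$ is a global phenomenon.

\begin{proof}
i) Choose $u:\R\to(0,\infty)$ with $u'>0$, such that $u(t)=e^t$ for $t\ll0$ and
$u(t)=(\log t)^\varepsilon$ for $t\gg0$. On $\R\times S^1\times T^2$ put
\[
g=dt^2+u'^{-2}d\vartheta^2+u^2g_{T^2}=u^2g_0,\qquad
g_0=\frac{du^2+d\vartheta^2}{(uu')^2}+g_{T^2},
\]
where $g_{T^2}$ is flat. The metric $g$ is complete. Its volume density
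$u^2/u'$ is $e^t$ for $t\ll0$ and $\varepsilon^{-1}t(\log t)^{1+\varepsilon}$
for $t\gg0$, which gives the stated growth. The metric $g_0$ is K\"ahler for
the product complex structure $J$, and $u$ is $g_0$-harmonic. Hence
$s_g=u^{-2}s_{g_0}$ and $A_g=u^{-2}A_{g_0}$. So $J$ satisfies case~A of
Theorem~\ref{main} for $g$. It is not parallel, because $u$ is not constant.

\smallskip
ii) Let $g_0$ be the scalar-flat K\"ahler product of the hyperbolic half-plane
$\{\zeta=x+iy:y>0\}$ and the unit sphere. Apply Theorem~\ref{hom} with $c=0$
and $F=2-i\zeta$. The metric $g=(2+y)^2g_0\ge g_0$ is complete. The fixed
sections $\pm J$ of $f$ are not parallel, so $f$ is not parallel.

\smallskip
iii) Give $\HH^2$ the hyperk\"ahler structure defined by left multiplication,
and let the circle act by $(x_1,x_2)\mapsto(x_1e^{it},x_2e^{idt})$. The action
is free on the following open part of a level set of the moment map:
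\[
N=\{x_1i\bar x_1+d\,x_2i\bar x_2=i,\ x_1\ne0\}.
\]
By \cite{HKLR}, $M_0=N/S^1$ carries a hyperk\"ahler metric $g_0$. The
horizontal spaces of $N\to M_0$ are the quaternionic lines orthogonal to the
orbits. The bundle $S$ is the trivial flat bundle with fibre $\HH$, made
complex by right multiplication.

The coordinates $x_1$ and $x_2$ descend to sections $\phi_1$ of $S\otimes L$
and $\phi_2$ of $S\otimes L^d$, where $L$ is a Hermitian line bundle with
connection associated with $N\to M_0$. The derivative $\nabla\phi_k$ is the
restriction of $dx_k$ to the horizontal space, so it commutes with left
multiplication by $Sp(1)$. By Schur's lemma,
\[
\nabla_{p\otimes e}\phi_k=p\otimes\psi_k(e)
\]
for some $\psi_k$. In other words, $\phi_1$ and $\phi_2$ are twistor spinors
coupled to $L$ and $L^d$. Their conjugates $\phi_k^\dagger$ are twistor spinors
coupled to the dual bundles.

The twistor equation is conformally covariant: if $\phi$ solves it for $g_0$,
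then $v^{1/2}\phi$ solves it for $v^2g_0$, the spinor bundles being identified
isometrically \cite{BFGK}. This is unaffected by coupling to a fixed
connection. Take $v=|\phi_1|^{-2}$ and $g=v^2g_0$ (compare \cite{Po92}), and
keep the names $\phi_k,\psi_k$ for the rescaled objects. Now $|\phi_1|=1$. In a
local unitary trivialization of $L$, differentiate this identity along the real
vector $\phi_1\otimes e+\phi_1^\dagger\otimes e^\dagger$. We get
$\re\psi_1(e)=0$ for all $e$, so $\phi_1$ is parallel. Thus $g$ is K\"ahler and
anti-selfdual, and $A=0$.

The section $\phi_2$ vanishes only at the class $m$ of $(1,0)$. On
$M_0\setminus\{m\}$ put
\[
\Phi(q)=\ep(q,\phi_1^\dagger)^d\,\phi_2+\ep(q,\phi_1)^d\,\phi_2^\dagger .
\]
The powers of $L$ cancel, so $\Phi$ is a section of $S\otimes E$. The pairs
$(\phi_k,\phi_k^\dagger)$ are bases, so $\Phi(q)\ne0$ for $q\ne0$. Since
$\phi_1$ is parallel, $\Phi$ satisfies \eqref{T} with $\alpha=0$. It therefore
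defines a morphism $f$ of degree $d$ for which $\J_f$ is integrable.

Let $K$ be the generator of the action. The curvature of $L$ is a nonzero
multiple of the restriction of $dK^\flat$ to the horizontal space. At $(1,0)$
this space is $0\oplus\HH$, on which $dK^\flat\ne0$. Take for $M$ a small
punctured ball around $m$, on which the curvature of $L$ has no zero. The
section $\phi_1$ embeds $L^{-1}$ as a parallel subbundle of $S$, so the
curvature of $S$ has no zero on $M$. As $A=0$, the same is true of the Ricci
tensor. Hence $G=SO(2)$, and no map of degree $d\geq2$ commutes with this
group. So $f$ is not parallel.
\end{proof}

The metrics in iii) are incomplete. We leave open whether a complete metric
which is not Ricci-flat can have a compatible complex structure of degree at
least $2$.

\subsection*{F) Higher dimension}

Let $(M,g)$ now be a connected quaternionic K\"ahler manifold of dimension
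$4n\ge8$, with twistor space $Z$. Its scalar curvature $s$ is constant and may
be zero. Let $G\subset SO(3)$ be the closure of the holonomy group of the rank
$3$ bundle that defines the quaternionic structure. If $s\ne0$, the only
compatible complex structure is $\J_{Id}$ \cite[Theorem~3]{De}. The remaining
case is the following.

\begin{theorem}
Suppose that $s=0$. Then $Z\times_MZ$ is a complex manifold, and $\J_f$ is
integrable if and only if the graph of $f$ is a complex hypersurface. If $M$ is
compact or parabolic, this happens if and only if $f$ is parallel and
holomorphic on the fibres. The compatible complex structures are then exactly
those listed in part~{\rm B} of Theorem~\ref{compact}.
\end{theorem}

\begin{proof}
Locally we still have $T_\C M=S\otimes S'$, $g=\ep\otimes\ep'$ and
$Z=\mathbb P(S)$, where now $S'$ has rank $2n$. The curvature of $S$ is
proportional to $s$ \cite{Sa}, so $S$ is flat. The proof of
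Proposition~\ref{crit} applies with $a=1,\dots,2n$, and the curvature condition
is empty. This gives the first assertion.

The proof of Proposition~\ref{tw} does not involve the rank of $S'$. Neither
does that of Proposition~\ref{boch}. Indeed, the term $R(X,Y)\Phi$ in
\eqref{ric} is zero, and every real unit vector still has the form
$(p\otimes e+p^\dagger\otimes e^\dagger)/\sqrt2$ with $|p|=1$ and
$e,e^\dagger$ orthonormal. We conclude as in the proof of part~B of
Theorem~\ref{compact}.
\end{proof}

\end{document}
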